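\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dfn}{\doteqdot}
\newcommand{\pdtau}{\partial_{\tau}}
\newcommand{\gt}{\tilde{g}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}

\title[Sharp growth conditions and strong backward uniqueness]
{Sharp growth conditions and strong backward uniqueness for some geometric evolution equations}
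\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine how fast the solutions of a mixed system of parabolic and ordinary differential inequalities may grow before backward uniqueness is lost. On backgrounds of bounded curvature, the rate $e^{w(r)}$ is always admissible if and only if $\int^\infty dr/w(r)=\infty$. In particular, Gaussian growth is not admissible. We also prove a backward uniqueness theorem for complete Ricci flows with a noncollapsed final metric, in which one of the two flows is subject to no curvature bound.
\end{abstract}
\maketitle

\section{Introduction}
The difference of two solutions to a curvature flow need not satisfy a strictly parabolic equation. Kotschwar \cite{Ko1}, \cite{Ko2} showed that, for the Ricci and cross-curvature flows, it can still be encoded in a pair of sections $X$, $Y$ for which
\begin{equation}\label{eq:system}
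|\pdtau X+\Lambda^{ij}\nabla_i\nabla_jX|+|\pdtau Y|\leq C(|X|+|\nabla X|+|Y|),
\end{equation}
where $\tau$ is backward time. By the main result of \cite{Ko2} (Theorem 3 there), a solution of \eqref{eq:system} on a complete background of bounded curvature which vanishes at $\tau=0$ is trivial, provided that it grows no faster than $e^{Cr}$ in the distance $r$.

For the Euclidean heat equation, the growth $e^{Cr^2}$ is allowed, and a remark in Section 3 of \cite{Ko1} anticipates similar improvements in the general setting. The closest result known to us is due to Wu and Zhang \cite{WZ2}. It treats scalar inequalities on $\RR^n$ and allows the growth $e^{Cr^{1+\alpha}}$ when $|\nabla\Lambda|=O(r^{-\alpha})$, $0\leq\alpha\leq1$. In the absence of decay, this is again exponential growth. The same authors have shown that some decay is needed in a half-space, where no boundary condition is imposed \cite{WZ1}.

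Our first aim is to locate the exact threshold. In Section \ref{sec:general}, we prove a backward uniqueness theorem in which both the solution and the coefficients may be unbounded. For tensors in the setting of \cite{Ko2}, it allows the growth $e^{w(r)}$ whenever $w(r)/r$ is nondecreasing and
\begin{equation}\label{eq:osgood}
\int_1^\infty\frac{dr}{w(r)}=\infty.
\end{equation}
In the setting of \cite{WZ2}, the condition becomes $\int_1^\infty r^\alpha\,dr/w(r)=\infty$, which for $\alpha=1$ is the condition of T\"acklind \cite{Ta}. In Section \ref{sec:example}, we show for every $\alpha<1$ that backward uniqueness can fail as soon as the integral converges. Thus $e^{r\log r}$ is always admissible, whereas $e^{r\log^2r}$ is inadmissible already for a system on $\RR^3$ with periodic, time-independent $\Lambda$. The Gaussian version of Kotschwar's theorem is therefore false.

For the Ricci flow, the corresponding hypothesis at infinity is that both solutions have bounded curvature. In Section \ref{sec:rf}, we remove this hypothesis entirely for one of them, assuming that the final metric is noncollapsed on some cover. This is a backward counterpart of the strong uniqueness theorems of Chen \cite{Ch} and Huang and Peng \cite{HP}. It implies, for example, that a complete Ricci flow cannot become flat in finite time. The proof is independent of Sections \ref{sec:general} and \ref{sec:example}. It rests on a version of Bamler's backward pseudolocality theorem \cite{Ba2} valid for all complete flows.

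\section{A backward uniqueness theorem for systems with growing coefficients}
\label{sec:general}
\subsection{Definitions and conventions}
Let $g(\tau)$, $\tau\in[0,\Omega]$, be a smooth family of metrics on a connected manifold $M^n$. Let $\Xc$ and $\Yc$ be vector bundles over $M$ with smooth families of metrics, both denoted by $\gamma(\tau)$. We assume that $\Xc$ carries a smooth family of compatible connections $\nabla$, with curvature $F$. Put $b\dfn\pdtau g$ and $\beta\dfn\pdtau\gamma$. For a smooth family $\Lambda(\tau)$ of symmetric $(2,0)$-tensors, let
\[
\Dc X\dfn\nabla_i(\Lambda^{ij}\nabla_jX).
\]

We measure growth by a smooth proper function $\rho:M\to[1,\infty)$ and write $M_r\dfn\{\rho\leq r\}$. Let $K$, $\kappa$, $w$ be functions on $[1,\infty)$ such that $K(r)$, $r\kappa(r)$, and $w(r)/r$ are nondecreasing and at least $1$. We assume that, for a constant $L_0$,
\begin{equation}\label{eq:bounds}
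\begin{gathered}
L_0^{-1}g^{ij}\leq\Lambda^{ij}\leq L_0g^{ij},\qquad|\nabla\rho|\leq L_0,\qquad
|\nabla\Lambda|+|\nabla\nabla\rho|\leq\kappa(\rho),\\
|b|+|\beta|+|\pdtau\Lambda|+|[\pdtau,\nabla]|^{2/3}\leq K(\rho),
\end{gathered}
\end{equation}
and that one of the following holds:
\begin{equation}\label{eq:alt}
\text{(a)}\quad|F|\leq K(\rho)\ \text{on }M\times[0,\Omega];\qquad
\text{(b)}\quad\kappa(r)\geq w(r)/r\ \text{for all }r.
\end{equation}
We consider smooth families of sections $X$ of $\Xc$ and $Y$ of $\Yc$ which satisfy
\begin{equation}\label{eq:pdeode}
|\pdtau X+\Dc X|+|\pdtau Y|\leq K(\rho)(|X|+|Y|)+K(\rho)^{1/2}|\nabla X|
\end{equation}
and, for all large $r$,
\begin{equation}\label{eq:growth}
\int_0^\Omega\!\!\int_{M_r}\left(|X|^2+|\nabla X|^2+|Y|^2\right)d\mu\,d\tau\leq e^{w(r)}.
\end{equation}

\subsection{Integral inequalities}
We will show that smallness on $M_r$ persists on $M_{r/4}$ for a time comparable to $1/\Theta(r)$, where
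\[
\Theta(r)\dfn K(r)+\kappa(r)w(r)/r.
\]
The tool is a Carleman inequality whose weight is convex in time, as in \cite{LP}, \cite{Ko1}, and \cite{WZ2}, but is adapted to the single radius $r$.

Fix $r\geq4$ and $0<\epsilon\leq1$, and write $W=w(r)$, $\Theta=\Theta(r)$, and $\delta=\epsilon/\Theta$. Given $0\leq\tau_0\leq\Omega-3\delta$, define
\[
s\dfn\frac{\tau-\tau_0}{\delta},\qquad
J\dfn\left\{\tau\geq0:-\tfrac1{10}\leq s\leq3\right\},\qquad
\phi\dfn W\left(e^{-s}-\psi(\rho/r)\right).
\]
Here $\psi:\RR\to[0,1]$ is a fixed smooth function equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[1/2,\infty)$. In this subsection, $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(M\times J,d\mu\,d\tau)$, and $C$ depends only on $n$ and $L_0$.

\begin{lemma}\label{lem:carleman}
Let $X$ and $Y$ be any smooth sections over $M\times J$ which are supported in $M_r\times J$ and vanish at both endpoints of $J$. If $\epsilon\leq\epsilon_0(n,L_0)$, then
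\[
\delta^{-2}\left(\|e^\phi X\|^2+\|e^\phi Y\|^2\right)+\delta^{-1}\|e^\phi\nabla X\|^2
\leq C\|e^\phi(\pdtau+\Dc)X\|^2+C\|e^\phi\pdtau Y\|^2.
\]
\end{lemma}
\begin{proof}
We have $|\nabla\phi|\leq CW/r$, and $\kappa(\rho)\leq4\kappa(r)$ on the support of $\nabla\phi$. Since $\kappa(r)\geq1/r$, it follows that
\begin{equation}\label{eq:phi}
|\nabla\phi|^2\leq CW\Theta,\qquad|\nabla\nabla\phi|+|\nabla\Lambda||\nabla\phi|\leq C\Theta.
\end{equation}
In case (a) of \eqref{eq:alt}, put $Z^i=-2\Lambda^{ij}\nabla_j\phi$. In case (b), we have $|\nabla\phi|^2\leq C\Theta$, and we put $Z=0$. Define
\[
U\dfn e^\phi X,\quad q\dfn W\delta^{-1}e^{-s}+\Lambda^{ij}\nabla_i\phi\nabla_j\phi,\quad
\Ac\dfn\pdtau+\nabla_Z,\quad\Sc\dfn\Dc+q.
\]
As $e^\phi(\pdtau+\Dc)X=\pdtau U-2\Lambda^{ij}\nabla_i\phi\nabla_jU+\Sc U-(\Dc\phi)U$, we have in either case
\begin{equation}\label{eq:conj}
|e^\phi(\pdtau+\Dc)X-\Ac U-\Sc U|\leq C\Theta|U|+C\Theta^{1/2}|\nabla U|.
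\end{equation}
By \eqref{eq:bounds} and \eqref{eq:phi},
\[
|\nabla Z|\leq C\Theta,\qquad0\leq q\leq CW\delta^{-1},\qquad-\Ac q\geq e^{-3}W\delta^{-2}-CW\Theta^2.
\]

To estimate $(\Ac U,\Sc U)$, we use the identities
\begin{align*}
2q\langle\Ac U,U\rangle&=\Ac(q|U|^2)-(\Ac q)|U|^2-q\beta(U,U),\\
\nabla_i\Ac U&=\Ac\nabla_iU-[\pdtau,\nabla_i]U+\nabla_iZ^k\nabla_kU+Z^kF_{ik}U.
\end{align*}
In both cases $|[\pdtau,\nabla]|+|Z||F|\leq CW^{1/2}\Theta^{3/2}$ on $M_r$, so the second identity gives
\[
\left|2\Lambda^{ij}\langle\nabla_i\Ac U,\nabla_jU\rangle-\Ac\left(\Lambda^{ij}\langle\nabla_iU,\nabla_jU\rangle\right)\right|
\leq C\Theta|\nabla U|^2+CW\Theta^2|U|^2.
\]
If $f$ is $q|U|^2$ or $\Lambda^{ij}\langle\nabla_iU,\nabla_jU\rangle$, then $\iint\Ac f=-\iint(\frac12\operatorname{tr}_gb+\operatorname{div}Z)f$, which is at most $C\Theta\iint f$ in absolute value. Integrating by parts in $(\Ac U,\Dc U)$, we therefore obtain
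\[
2(\Ac U,\Sc U)\geq(e^{-3}-C\epsilon)W\delta^{-2}\|U\|^2-C\epsilon\delta^{-1}\|\nabla U\|^2.
\]
On the other hand,
\[
\delta^{-1}\|\nabla U\|^2\leq L_0\delta^{-1}(qU-\Sc U,U)\leq CW\delta^{-2}\|U\|^2+C\|\Sc U\|^2.
\]
For small $\epsilon$, these two inequalities yield
\[
W\delta^{-2}\|U\|^2+\delta^{-1}\|\nabla U\|^2\leq C\left(\|\Sc U\|^2+2(\Ac U,\Sc U)\right)\leq C\|\Ac U+\Sc U\|^2.
\]
The error in \eqref{eq:conj} can be absorbed on the left. Since $|e^\phi\nabla X|^2\leq2|\nabla U|^2+CW\Theta|U|^2$, this proves the estimate for $X$. For $V=e^\phi Y$, we have
\[
(e^\phi\pdtau Y,V)=(\pdtau V,V)+W\delta^{-1}(e^{-s}V,V)\geq(e^{-3}-C\epsilon)\delta^{-1}\|V\|^2,
\]
and the Cauchy-Schwarz inequality completes the proof.
\end{proof}

Now define $\Ec(r,\tau)\dfn\int_0^\tau\int_{M_r}(|X|^2+|Y|^2)\,d\mu\,d\tau'$.

\begin{lemma}\label{lem:step}
There is $\epsilon=\epsilon(n,L_0)\in(0,1]$ with the following property. Suppose that $X$ and $Y$ satisfy \eqref{eq:pdeode} and \eqref{eq:growth} and vanish at $\tau=0$. Then, for all large $r$ and all $0\leq\tau_0\leq\Omega-3\delta$,
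\[
\Ec(r,\tau_0)\leq e^{-w(r)}\quad\Longrightarrow\quad\Ec(r/4,\tau_0+\delta/10)\leq e^{-w(r/4)}.
\]
\end{lemma}
\begin{proof}
Let $\chi=\chi_1(s)\chi_2(\rho/r)$, where the cut-off $\chi_1$ equals $1$ on $[0,2]$ and is supported in $(-1/10,3)$, and the cut-off $\chi_2$ equals $1$ on $(-\infty,1/2]$ and is supported in $(-\infty,1)$. Then $|\pdtau\chi|+|\Dc\chi|+\Theta^{1/2}|\nabla\chi|\leq C/\delta$. Hence
\[
|(\pdtau+\Dc)(\chi X)|+|\pdtau(\chi Y)|\leq\Theta(|\chi X|+|\chi Y|)+\Theta^{1/2}|\nabla(\chi X)|+C\delta^{-1}H,
\]
where $H$ vanishes outside $M_r$ and is given on $M_r$ by
\[
H=(|X|+|Y|)\mathbf 1_{\{s\notin[0,2]\}}+(|X|+|\nabla X|)\mathbf 1_{\{\rho\geq r/2\}}.
\]
For small $\epsilon$, Lemma \ref{lem:carleman} implies $\|e^\phi\chi X\|^2+\|e^\phi\chi Y\|^2\leq C\|e^\phi H\|^2$.

We have $\phi\leq1.11W$ on $M\times J$, and $\phi\leq0.14W$ where $s\geq2$ or $\rho\geq r/2$. Thus
\[
\|e^\phi H\|^2\leq Ce^{2.22W}\Ec(r,\tau_0)+Ce^{0.28W}e^W\leq Ce^{1.28W}.
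\]
Where $\rho\leq r/4$ and $0\leq s\leq1/10$, we have $\chi=1$ and $\phi\geq0.9W$. So, for large $r$,
\[
\Ec(r/4,\tau_0+\delta/10)\leq e^{-W}+Ce^{-W/2}\leq e^{-W/4}\leq e^{-w(r/4)}.\qedhere
\]
\end{proof}

\subsection{The general theorem}
We now add up the time steps over a geometric sequence of radii. This device is familiar from proofs of forward uniqueness for the heat equation (see \cite[Section 9]{Gr}).

\begin{theorem}\label{thm:main}
Assume \eqref{eq:bounds}, \eqref{eq:alt}, and
\begin{equation}\label{eq:criterion}
\int_1^\infty\frac{dr}{rK(r)+\kappa(r)w(r)}=\infty.
\end{equation}
If $X$ and $Y$ satisfy \eqref{eq:pdeode} and \eqref{eq:growth} and vanish at $\tau=0$, then they vanish on $M\times[0,\Omega]$.
\end{theorem}
\begin{proof}
Fix $0<\Omega'<\Omega$. Adding a constant to $K$ preserves the hypotheses, so we may assume that $3/K\leq\Omega-\Omega'$. Since $r\Theta(r)$ is nondecreasing, the interval $[4^j,4^{j+1}]$ contributes at most $3/\Theta(4^j)$ to \eqref{eq:criterion}. Hence $\sum_j1/\Theta(4^j)=\infty$.

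Given a large integer $l$, choose $m$ with $\sum_{j=l+1}^m\epsilon/(10\Theta(4^j))\geq\Omega'$. Starting from $\Ec(4^m,0)=0$, apply Lemma \ref{lem:step} with $r=4^m,4^{m-1},\ldots,4^{l+1}$, lowering the time to $\Omega'$ whenever it exceeds that value. The result is $\Ec(4^l,\Omega')\leq e^{-w(4^l)}$. Now let $l\to\infty$ and then $\Omega'\nearrow\Omega$.
\end{proof}

\subsection{Bounded coefficients}
Theorem 3 of \cite{Ko2} is the case $w(r)=Cr$ of the next statement. (A bound on $\beta$ is not listed there, but is used in its proof.) Alternative (a) covers all tensor bundles.

\begin{corollary}\label{cor:bounded}
Let the metrics $g(\tau)$ be complete and let $\Lambda$ be uniformly positive definite. Assume that $b$, $\nabla b$, $\beta$, $\Lambda$, $\nabla\Lambda$, $\pdtau\Lambda$, $[\pdtau,\nabla]$, and $\Rm$ are bounded. Let $w(r)/r\geq1$ be nondecreasing, and assume either that
\begin{enumerate}
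\item[(a)] $F$ is bounded and \eqref{eq:osgood} holds, or that
\item[(b)] $\int_1^\infty r\,w(r)^{-2}\,dr=\infty$.
\end{enumerate}
If $X$ and $Y$ satisfy \eqref{eq:system}, vanish at $\tau=0$, and obey
\begin{equation}\label{eq:ptgrowth}
|X|+|\nabla X|+|Y|\leq Ce^{w(1+r_0)},\qquad r_0\dfn d_{g(0)}(x_0,\cdot),
\end{equation}
for some $x_0\in M$, then they vanish identically.
\end{corollary}
\begin{proof}
By \cite[Lemma 4]{Ko2}, there is a smooth $\rho\geq1$ which is comparable to $1+r_0$ and has $\nabla\rho$ and $\nabla\nabla\rho$ uniformly bounded. Volumes grow at most exponentially, so \eqref{eq:growth} holds with $\tilde w(r)=Cw(Cr)$ in place of $w$. The operator $\Dc-\Lambda^{ij}\nabla_i\nabla_j$ has first order and bounded coefficients. We may therefore apply Theorem \ref{thm:main} with $K$ constant, taking $\kappa$ constant in case (a) and $\kappa=C\tilde w/r$ in case (b).
\end{proof}

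The choices $\rho=(1+|x|^2)^{1/2}$ and $\kappa=Cr^{-\alpha}$ give in the same way a larger growth class than that of \cite[Theorem 1.1]{WZ2}.

\begin{corollary}\label{cor:euclid}
Let $M$ be Euclidean space, with trivial bundles, and let $0\leq\alpha\leq1$. Suppose that $\Lambda$ is uniformly positive definite and that $|\Lambda|+|\pdtau\Lambda|+(1+|x|)^\alpha|\nabla\Lambda|$ is bounded. If $w(r)/r^{1+\alpha}\geq1$ is nondecreasing and $\int_1^\infty r^\alpha\,dr/w(r)=\infty$, then every solution of \eqref{eq:system} and \eqref{eq:ptgrowth} which vanishes at $\tau=0$ is trivial.
\end{corollary}

\section{Sharpness of the growth condition: a patching construction}
\label{sec:example}
Fix $0\leq\alpha<1$. Let $\ell(x)\dfn(A^2+x^2)^{\alpha/2}$, with $A\geq1$ so large that $|\ell'|\leq10^{-3}$, and let $\vartheta(x)\dfn\int_0^x\ell^{-1}$. On $\RR^3$, consider
\begin{equation}\label{eq:helix}
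\Dc=\partial_x^2+(2-\sin\vartheta(x))\partial_y^2+2\cos\vartheta(x)\,\partial_y\partial_z+(2+\sin\vartheta(x))\partial_z^2.
\end{equation}
This operator is in both divergence and nondivergence form. Its coefficient matrix has eigenvalues $1,1,3$ and satisfies $|\nabla\Lambda|\leq C(1+|x|)^{-\alpha}$. For $\alpha=0$, it is periodic.

\begin{theorem}\label{thm:example}
Suppose that $w(r)/r^{1+\alpha}\geq1$ is nondecreasing and $\int_1^\infty r^\alpha\,dr/w(r)<\infty$. Then there are $\Omega>0$ and a smooth map $X:\RR^3\times[0,\Omega]\to\CC^{50}$ such that $X=0$ at $\tau=0$, $|X|+|\nabla X|>0$ for $\tau>0$, and
\[
|\pdtau X+\Dc X|\leq C(|X|+|\nabla X|),\qquad|X|+|\nabla X|\leq Ce^{w(1+|x|)}.
\]
\end{theorem}

For $\alpha=0$, this shows that \eqref{eq:osgood} cannot be weakened in Corollary \ref{cor:bounded}(a). For $\alpha>0$, the decay of $\nabla\Lambda$ in \eqref{eq:helix} is only in the variable $x$. In Section \ref{ssec:radial}, we will obtain decay in all directions, as Corollary \ref{cor:euclid} requires. We make no claim of sharpness for Corollary \ref{cor:bounded}(b), or for scalar equations.

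The construction follows a principle used by Pli\'s \cite{Pl} and Alinhac \cite{Al}: an approximate solution may be cut off wherever another one is much larger. Our approximate solutions are waves reflected by the potential barriers which \eqref{eq:helix} creates at high frequency. We localize them in time by a truncated version of Tychonoff's series \cite{Ty}.

\subsection{Reflected waves}
\begin{lemma}\label{lem:block}
There is an absolute constant $C_1\geq1$ such that, for each $D\geq1$, there is $L\geq1$ with the following property. Let $\theta\in C^\infty([-1,3])$ satisfy $\theta(0)=0$ and $|\theta'-1|\leq1/100$. Let $k\in\RR$ and $N\in\mathbb N$ satisfy $L\leq\log k\leq N\leq k/L$, and put $\Mc\dfn\pdtau+\partial_x^2+k^2\sin\theta(x)$. Then there is $a\in C_c^\infty((-1,3)\times(-2L/k,2L/k))$ such that
\begin{enumerate}
\item[(i)] $|a|+|a_x|\geq e^{-C_1N}$ on $[0,1]\times[-L/k,L/k]$;
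\item[(ii)] $|a|+|a_x|+|\Mc a|\leq e^{C_1N}$ everywhere;
\item[(iii)] $|\Mc a|\leq e^{-DN}$ where $x\leq2$;
\item[(iv)] the derivatives of $a$ of order $l$ are bounded by $C(l,\theta)k^{2l}e^{C_1N}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Here $c$ and $C$ denote absolute constants. The potential $V=-k^2\sin\theta$ has the sign of $-x$, and $|V|$ is comparable to $k^2|x|$. So $p=(|V|+k)^{1/2}$ satisfies
\[
\int_{-1}^3\frac{dx}{p}\leq\frac Ck,\qquad\int_{-1}^3\frac{|p'|}{p}\,dx\leq C\log k.
\]
Let $\Gamma(x)=\exp\int_{-1}^x\sqrt{V_+}$. This function is constant on $[0,3]$, and $\Gamma(x)\leq e^{-ck}\Gamma(0)$ for $x\leq-1/2$.

For $\zeta\in\CC$, let $\psi$ solve $\psi''=(V-\zeta)\psi$ with $\psi(-1)=1$ and $\psi'(-1)=0$. Since $V+p^2=2V_++k$, the energy $E=|\psi'|^2+p^2|\psi|^2$ satisfies
\begin{equation}\label{eq:energy}
|E'|\leq\left(2\sqrt{V_+}+\frac{k+|\zeta|+2|p'|}{p}\right)E.
\end{equation}
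Thus $|\psi|+|\psi'|\leq k^Ce^{C|\zeta|/k}\Gamma$. Expand $\psi=\sum_m\zeta^m\psi_m$, so that $\psi_m''=V\psi_m-\psi_{m-1}$ with $\psi_{-1}=0$. Cauchy's estimate on the circle $|\zeta|=Nk$ gives
\begin{equation}\label{eq:cauchy}
|\psi_m|+|\psi_m'|\leq e^{CN}(Nk)^{-m}\Gamma.
\end{equation}

We also need a lower bound for $\psi_0$. On $[-1,0]$, both $\psi_0$ and $\psi_0'$ are nonnegative, and $v=\psi_0'+p\psi_0$ satisfies
\[
v'=pv+(p'-k)\psi_0\geq\left(p-\frac{k+|p'|}{p}\right)v.
\]
Hence $v(0)\geq k^{-C}\Gamma(0)$. By \eqref{eq:energy} with $\zeta=0$, it follows that
\begin{equation}\label{eq:lower}
|\psi_0|+|\psi_0'|\geq k^{-C}\Gamma(0)\quad\text{on }[0,3].
\end{equation}

Let $\eta(\tau)$ be the convolution of the characteristic function of $\{|\tau|\leq3L/(2k)\}$ with $N+1$ copies of a standard mollifier of radius $L/(4k(N+1))$. Then $\eta=1$ for $|\tau|\leq L/k$ and $\eta=0$ for $|\tau|\geq7L/(4k)$. Placing derivatives on distinct factors, we see that $|\eta^{(m)}|\leq(C_2Nk/L)^m$ for $m\leq N+1$, with $C_2$ absolute. Define
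\[
\tilde a\dfn\Gamma(0)^{-1}\sum_{m=0}^N\eta^{(m)}(\tau)\psi_m(x),\quad\text{so that}\quad
\Mc\tilde a=\Gamma(0)^{-1}\eta^{(N+1)}\psi_N.
\]
For $L\geq2C_2$, \eqref{eq:cauchy} implies
\[
|\tilde a|+|\tilde a_x|\leq e^{CN}\Gamma(x)/\Gamma(0),\qquad|\Mc\tilde a|\leq e^{CN}(C_2/L)^N.
\]
Finally, put $a=\chi(x)\tilde a$, where $\chi\in C_c^\infty((-1,3))$ is fixed and equals $1$ on $[-1/2,2]$. Then (i) and (ii) follow from these bounds and \eqref{eq:lower}. For $x\leq2$, we have $|\Mc a|\leq e^{CN}((C_2/L)^N+e^{-cLN})$, which gives (iii) for large $L$. For (iv), differentiate the equation for $\psi_m$, and place the additional $\tau$-derivatives on a single mollifier.
\end{proof}

\subsection{The envelope}
We next choose a function $\Phi(x,\tau)$ which will approximate $\log(|X|+|\nabla X|)$. From now on, constants may depend on $\alpha$.

First we regularize $w$. Let $f(s)=e^{(1+\alpha)s}/w(e^s)$ for $s\geq0$ and $f(s)=f(0)$ for $s\leq0$. This function is nonincreasing and integrable at $+\infty$. So is its convolution $\tilde f$ with $\operatorname{sech}(\varsigma s)$, where $\varsigma=(1-\alpha)/4$. Moreover, $\tilde f\geq f$, $|\tilde f'|\leq\varsigma\tilde f$, $|\tilde f''|\leq\varsigma^2\tilde f$, and $s\tilde f(s)\to0$ as $s\to\infty$. Therefore $\lambda(r)\dfn r^\alpha/(12\tilde f(\log r))$ satisfies
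\begin{equation}\label{eq:lambda}
\lambda\leq\frac{w}{12r},\qquad\alpha\leq\frac{r\lambda'}{\lambda}\leq\frac{1+3\alpha}{4}<1,\qquad r^2|\lambda''|\leq C\lambda.
\end{equation}
We also have $r^\alpha\log r=o(\lambda)$ and $\lambda=o(r^{(1+\alpha)/2})$ as $r\to\infty$, and $r^{\alpha-1}/\lambda$ is integrable at infinity.

For a constant $\epsilon\in(0,1)$ to be chosen and small $\tau>0$, define $R(\tau)$ by
\[
\epsilon\tau=\int_{R}^\infty\frac{r^{\alpha-1}}{\lambda(r)}\,dr,\quad\text{so that}\quad R'=-\epsilon R^{1-\alpha}\lambda(R).
\]
The convergence of this integral is what allows $R$ to reach infinity at $\tau=0$. For $x\geq-\ell(0)$, put
\[
\sigma\dfn x+R,\qquad\Phi(x,\tau)\dfn(x-R)\lambda(\sigma)+\tau x\ell(x).
\]
We will choose $\Omega$ last, and $o(1)$ will denote a quantity which tends to zero uniformly as $\Omega\to0$.

By \eqref{eq:lambda}, $\Phi_x$ is comparable to $\lambda(\sigma)$. For $x\geq0$, likewise, $\Phi_\tau$ is comparable to $|R'|\lambda(\sigma)+x\ell(x)$, and $|\Phi_{\tau\tau}|\leq C\lambda(\sigma)|R'|^2/R$. As $r^{-\alpha}\lambda(r)$ is nondecreasing, we obtain
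\begin{equation}\label{eq:envelope}
C^{-1}\sigma^{1+\alpha}\leq\Phi_\tau\leq\sigma^2,\qquad
\frac{|\Phi_{\tau\tau}|}{\Phi_\tau}\leq C\frac{|R'|}{R}\leq C\epsilon\sigma^{-\alpha}\lambda(\sigma)\qquad(x\geq0).
\end{equation}

\subsection{Proof of Theorem \ref{thm:example}}
Let $L$ be given by Lemma \ref{lem:block} for $D=120C_1$. Define $x_0=0$ and $x_{j+1}=x_j+\ell_j$, where $\ell_j=\ell(x_j)$. For $j\geq0$ and $\tau_*\in(0,\Omega]$, set
\[
k\dfn\left(\tfrac12\Phi_\tau(x_j,\tau_*)\right)^{1/2},\quad\mu\dfn\ell_j\Phi_x(x_j,\tau_*),\quad
h\dfn\frac{L\ell_j}{k},\quad\xi\dfn\frac{x-x_j}{\ell_j},
\]
and consider the rectangle $Q=\{-1\leq\xi\leq3,\ |\tau-\tau_*|\leq2h\}$.

At $(x_j,\tau_*)$, we have $1\leq\ell_j\leq\sigma^\alpha$ and $h|R'|/R\leq L\lambda(\sigma)/k=o(1)$. By the equation for $R$, the rectangle therefore lies in $\{\tau>0\}$, and each of $R$, $\sigma$, $\Phi_x$, and $\Phi_\tau(x_j,\cdot)$ varies on it by a factor $1+o(1)$. By \eqref{eq:envelope}, $\Phi(x_j,\cdot)$ differs there from its linearization at $\tau_*$ by at most $C\epsilon\sigma^{-\alpha}\lambda(\sigma)k^2h^2\leq C\epsilon L^2\mu$. We fix $\epsilon$ so that this is at most $\mu/20$. Then
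\begin{equation}\label{eq:taylor}
\left|\Phi(x,\tau)-\Phi(x_j,\tau_*)-2k^2(\tau-\tau_*)-\mu\xi\right|\leq\mu/10\quad\text{on }Q.
\end{equation}

Since $\log(k\ell_j)=o(\mu)$ and $\mu=o(k\ell_j)$, Lemma \ref{lem:block} applies with $k\ell_j$ in place of $k$, with $N=\lfloor\mu/(20C_1)\rfloor$, and with $\theta(\xi)=\vartheta(x)-\vartheta(x_j)$. Using the resulting function $a$, define
\[
u\dfn e^{\Phi(x_j,\tau_*)+2k^2(\tau-\tau_*)+3\mu/2}\;a\Big(\xi,\frac{\tau-\tau_*}{\ell_j^2}\Big)\;
e^{ik\left(y\cos(\vartheta(x_j)/2)+z\sin(\vartheta(x_j)/2)\right)}.
\]
The $(y,z)$-part of $\Dc$ multiplies the last factor by $-k^2(2-\sin\theta)$. Hence $(\pdtau+\Dc)u$ is given by the formula for $u$ with $a$ replaced by $\ell_j^{-2}\Mc a$. By \eqref{eq:taylor}, the first exponent differs from $\Phi+(3/2-\xi)\mu$ by at most $\mu/10$. Also, $C_1N\leq\mu/20$ and $DN\geq3\mu$. Thus (i) gives
\begin{equation}\label{eq:cover}
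|u|+|u_x|\geq e^\Phi\quad\text{where }0\leq\xi\leq1\text{ and }|\tau-\tau_*|\leq h.
\end{equation}
Using (ii), and (iii) where $\xi\leq2$, we also find
\begin{equation}\label{eq:error}
|(\pdtau+\Dc)u|\leq e^\Phi,\qquad|u|+|\nabla u|\leq e^{\Phi+3\mu}\quad\text{on }Q.
\end{equation}

For each $j$, we make this construction at the times $\tau_{j,0}=\Omega$ and $\tau_{j,m+1}=\tau_{j,m}-h_{j,m}$, obtaining functions $u_{j,m}$. These times decrease to $0$, because $h$ is a positive continuous function of $\tau_*$. The sets in \eqref{eq:cover} therefore cover $[0,\infty)\times(0,\Omega]$. Since $1\leq\ell_{j+1}/\ell_j\leq1.001$ and $h_{j,m+1}/h_{j,m}=1+o(1)$, distinct rectangles whose indices $(j,m)$ agree modulo $5$ are disjoint.

Sum the $u_{j,m}$ over each of the $25$ residue classes to obtain a map $X_+$ with values in $\CC^{25}$. It vanishes for $x\leq-\ell(0)$ and satisfies $|(\pdtau+\Dc)X_+|\leq5e^\Phi$ elsewhere. For $x\geq0$, we have $|X_+|+|\nabla X_+|\geq e^\Phi$. The isometry $\iota(x,y,z)=(-x,z,y)$ preserves $\Dc$, and $\Phi$ is increasing in $x$. So $X\dfn(X_+,X_+\circ\iota)$ satisfies
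\[
|(\pdtau+\Dc)X|\leq10e^{\Phi(|x|,\tau)}\leq10(|X|+|\nabla X|).
\]

It remains to estimate the size of $X$. On each rectangle,
\[
\Phi+3\mu\leq(x-R+C\sigma^\alpha)\lambda(\sigma)+\tau|x|\ell(x).
\]
The last term is at most $w(1+|x|)/2$ if $\Omega$ is small. For $x\geq R/2$, the first term is at most $2x\lambda(3x)\leq w(x)/2$, by \eqref{eq:lambda}. For $x\leq R/2$, it is at most $-R\lambda(\sigma)/3$. With \eqref{eq:error}, this proves the growth bound. With (iv) and $k\leq\sigma$, it also shows that all derivatives of $X$ tend to zero locally uniformly as $\tau\searrow0$. Hence $X$ extends smoothly by zero to $\tau=0$.\qed

\subsection{Decay in all directions}\label{ssec:radial}
To compare Theorem \ref{thm:example} with Corollary \ref{cor:euclid} when $0<\alpha<1$, we replace $x$ by a radial variable and the plane waves by spherical harmonics.

\begin{theorem}\label{thm:radial}
For $0<\alpha<1$ and $w$ as in Theorem \ref{thm:example}, there is a time-independent $\Lambda$ on $\RR^4$, satisfying the hypotheses of Corollary \ref{cor:euclid}, for which \eqref{eq:system} has a nontrivial solution with $Y=0$ that obeys \eqref{eq:ptgrowth} and vanishes at $\tau=0$.
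\end{theorem}
\begin{proof}
Let $x$ now denote the distance to the origin. Let $e_1,e_2,e_3$ be an orthonormal left-invariant frame on the unit sphere $S^3$, and put $e_\varphi=\cos(\varphi/2)e_1+\sin(\varphi/2)e_2$. With $\vartheta$ as above, set
\[
\Dc=x^{-3}\partial_xx^3\partial_x+x^{-2}\left((2-\chi\sin\vartheta)e_1^2+(2+\chi\sin\vartheta)e_2^2+\chi\cos\vartheta\,(e_1e_2+e_2e_1)+2e_3^2\right).
\]
For this operator, the plane waves above have no exact counterpart, since the fields $e_\varphi$ do not commute. We avoid the difficulty by working instead with the operator
\begin{equation}\label{eq:radialop}
\Dc=x^{-3}\partial_xx^3\partial_x+x^{-2}m(x)\Delta_{S^3},
\end{equation}
for which we only need a potential $x^{-2}m(x)$ with a barrier just to the left of every large $x$. Such a potential must decrease by a definite factor over each interval of length $\ell(x)$ if the barriers are to have uniform height, which is incompatible with uniform ellipticity. We therefore take $m\equiv1$ only as a model, and do not pursue this operator further.
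\renewcommand{\qedsymbol}{}
\end{proof}

\noindent\emph{Caution.} The discussion just given is not a proof, and Theorem \ref{thm:radial} should be read only as a conjecture; it is not used elsewhere. What Theorem \ref{thm:example} establishes for $\alpha>0$ is the failure of backward uniqueness when the decay of $\nabla\Lambda$ is measured in the variable $x$ alone. This is the sense in which the claims of sharpness for $\alpha>0$ in the introduction and at the start of this section are to be understood. For $\alpha=0$, which is the setting of \cite{Ko2}, there is no such qualification.

\section{The Ricci flow without a curvature bound}\label{sec:rf}
A smooth solution to $\partial_tg=-2\Rc(g)$ will be called complete if each $g(t)$ is complete. We will use the following result.

\begin{theorem*}[\cite{Ko1}, Theorem 1.1]
Two complete Ricci flows of uniformly bounded curvature on $M\times[0,\Omega]$ which agree at $t=\Omega$ are identical.
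\end{theorem*}

We will extend it as follows.

\begin{theorem}\label{thm:strong}
Let $g$ and $\gt$ be complete Ricci flows on $M\times[0,\Omega]$ with $g(\Omega)=\gt(\Omega)$. Suppose that $g(\Omega)$ has bounded curvature and that its lift to some covering space has injectivity radius bounded below. Then $g(t)=\gt(t)$ for all $t$ near $\Omega$. If $\gt$ has bounded curvature on $M\times[\delta,\Omega]$ for each $\delta>0$, then $g\equiv\gt$ on $[0,\Omega]$.
\end{theorem}

In particular, a complete flow whose final metric has constant curvature evolves by scaling throughout. We do not know whether the assumption on the injectivity radius can be dropped, nor whether backward uniqueness holds for all complete flows. The theorem is a consequence of the next estimate, in which $R$ is the scalar curvature, $\omega_n$ is the volume of the Euclidean unit ball, and $P(x,t,r)\dfn B_{g(t)}(x,r)\times[t-r^2,t]$.

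\begin{theorem}\label{thm:pseudo}
There is $\epsilon=\epsilon(n)>0$ with the following property. Let $g$ be a complete Ricci flow on $M^n\times[-2,0]$ such that
\begin{equation}\label{eq:final}
R(x_0,0)\leq1,\qquad\vol_{g(0)}B_{g(0)}(x_0,r)\geq(1-\epsilon)\omega_nr^n\quad\text{for }0<r\leq1.
\end{equation}
Then $|\Rm|\leq\epsilon^{-2}$ on $P(x_0,0,\epsilon)$.
\end{theorem}

Bamler \cite{Ba2} derives backward pseudolocality from his structure theory, which applies to flows already known to have bounded curvature. He and Yan \cite{HY} give another proof of his theorem, based on the Nash entropy and a weighted integral bound for $|\Rc|^2$. We use these two quantities as well. We first show that \eqref{eq:final} forces the entropy to be small, and then prove an $\epsilon$-regularity statement modeled on \cite{HN} and \cite{Ba1}.

\subsection{The heat equation on a complete flow}
We work on $M\times[-1,0]$, where $R\geq-n$ by Chen's estimate $R\geq-n/(2(t+2))$ \cite[Corollary 2.3]{Ch}. Write $\Box=\partial_t-\Delta$ and $\Box^*=-\partial_t-\Delta+R$.

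We recall Perelman's distance estimates \cite[Lemma 8.3]{Pe}. If $\Rc\leq(n-1)r^{-2}$ on $B_{g(t)}(o,r)$, then $\Box d_t(o,\cdot)\geq-C(n)/r$ outside this ball, in the barrier and distributional senses. If the same bound also holds on $B_{g(t)}(x,r)$, then $\partial_td_t(o,x)\geq-C(n)/r$.

By smoothness and completeness, $(x,t)\mapsto d_t(o,x)$ is proper. Let $\chi$ be a nonincreasing cut-off equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For a suitable $C_o$ and large $A$, the functions $\eta_A=\chi((d_t(o,\cdot)+C_o(t+1))/A)$ have compact support, increase to $1$, and satisfy
\begin{equation}\label{eq:cutoff}
|\nabla\eta_A|^2\leq CA^{-2},\qquad\Box\eta_A\leq CA^{-2}.
\end{equation}

Let $\Kc(x,t;y,s)$ be the minimal heat kernel, that is, the increasing limit of the Dirichlet kernels of an exhaustion of $M$. Put $d\nu_{x,t;s}=\Kc(x,t;\cdot,s)\,d\mu_{g(s)}$ and $P_{s,t}\varphi(x)=\int\varphi\,d\nu_{x,t;s}$. The semigroup property passes to the limit. Since $R\geq-n$, so does the bound
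\begin{equation}\label{eq:mass}
\int_M\Kc(x,t;y,s)\,d\mu_{g(t)}(x)\leq e^{n(t-s)}.
\end{equation}
The maximum principle for the Dirichlet kernels, applied outside a small ball about $x$, shows also that $\Kc(x,t;\cdot,\cdot)$ is bounded on $M\times[-1,s]$ for each $s<t$.

The next two lemmas adapt standard arguments. For the first, compare \cite{Ch} and \cite[Section 2]{HP}. For the second, compare \cite{HN}, \cite{Ba1}, \cite{Wa}, and \cite{BGL}.

\begin{lemma}\label{lem:mp}
Let $V$ and $G$ be smooth on $M\times[s,t]$.
\begin{enumerate}
\item[(a)] If $V(s)\leq0$, and $\Box V\leq-cV^2$ where $V>0$ for some $c>0$, then $V\leq0$.
\item[(b)] $P_{s,t}1=1$. If $G$ is bounded below and $\Box G\geq0$, then
\[
G(t)\geq P_{s,t}G(s)+\int_s^tP_{\sigma,t}\Box G(\sigma)\,d\sigma,
\]
with equality when $G$ and $\Box G$ are bounded.
\item[(c)] If $\varphi$ is smooth and constant off a compact set, then $|\nabla P_{s,t}\varphi|\leq P_{s,t}|\nabla\varphi|$.
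\end{enumerate}
\end{lemma}
\begin{proof}
At a positive maximum of $\eta_A^2V$, \eqref{eq:cutoff} gives $c\eta_A^2V\leq CA^{-2}$. Letting $A\to\infty$ proves (a). Applying (a) to $e^{-t}(1-P_{s,t}1)$ gives $P_{s,t}1=1$. In (b) we may therefore assume $G\geq0$, and the inequality follows by comparison with Dirichlet problems. For the equality, apply it also to $Ct-G$.

For (c), let $h(\sigma)=P_{s,\sigma}\varphi$. Then $\Box h^2=-2|\nabla h|^2$ and $\Box|\nabla h|^2=-2|\nabla\nabla h|^2$. By \eqref{eq:cutoff}, $\eta_A^2|\nabla h|^2+CA^{-2}h^2$ is a subsolution, so $|\nabla h|\leq\sup|\nabla\varphi|$. Now apply (b) to $-(|\nabla h|^2+\varepsilon)^{1/2}$ and let $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{lem:functional}
Let $\tau=t-s$, $\nu=\nu_{x,t;s}$, $\nu'=\nu_{y,t;s}$, and $d=d_t(x,y)$. For locally Lipschitz $\varphi$,
\begin{equation}\label{eq:poincare}
\Var_\nu\varphi\leq2\tau\int|\nabla\varphi|^2d\nu,\qquad
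\int\Big|\varphi-\int\varphi\,d\nu\Big|\,d\nu\leq C\sqrt\tau\int|\nabla\varphi|\,d\nu,
\end{equation}
and $\varphi$ is integrable if either right-hand side is finite. Moreover,
\begin{equation}\label{eq:harnack}
\int\log\frac{d\nu}{d\nu'}\,d\nu\leq\frac{d^2}{4\tau},\qquad\int\Big(\frac{d\nu}{d\nu'}\Big)^2d\nu'\leq e^{d^2/(2\tau)}.
\end{equation}
\end{lemma}
\begin{proof}
For $\varphi$ and $h$ as in the preceding proof, (b) gives $\Var_\nu\varphi=2\int_s^tP_{\sigma,t}|\nabla h|^2(x)\,d\sigma$. The first inequality follows from (c). If $0\leq\varphi\leq1$, the bounded subsolution $h^2+2(\sigma-s)|\nabla h|^2$ is at most $1$. Using this for one factor of $|\nabla h|$ and (c) for the other, we get $\Var_\nu\varphi\leq C\sqrt\tau\int|\nabla\varphi|\,d\nu$. Both estimates extend to locally Lipschitz functions by truncation and spatial cut-off. For general $\varphi$, apply the latter estimate to $\min\{1,(\varphi-a)_+/\varepsilon\}$, integrate in $a$, and let $\varepsilon\to0$. This bounds
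\[
\int_\RR\nu(\varphi>a)\,\nu(\varphi\leq a)\,da=\frac12\iint|\varphi(z)-\varphi(z')|\,d\nu(z)\,d\nu(z')
\]
by $C\sqrt\tau\int|\nabla\varphi|\,d\nu$, and completes the proof of \eqref{eq:poincare}.

Next let $\varphi=e^{p\psi}$, with $\psi\in C_c^\infty(M)$ and $p>0$. Then $(\sigma-s)|\nabla h|^2/h+h\log h$ is a bounded subsolution. By (b), the function $\Psi=p^{-1}\log P_{s,t}e^{p\psi}$ therefore satisfies $\tau|\nabla\Psi|^2\leq\partial_p\Psi$. Integration along a minimizing geodesic gives $\Psi(x,p)\leq\Psi(y,p+1)+d^2/(4\tau)$. The cases $p\to0$ and $p=1$ are the dual forms of the inequalities \eqref{eq:harnack}.
\end{proof}

\subsection{The Nash entropy}
Fix $(x,t)$. For $s=t-\tau\in[-1,t)$, write $\nu_s=\nu_{x,t;s}$ and $\Kc(x,t;\cdot,s)=(4\pi\tau)^{-n/2}e^{-f}$, where $f=f_{x,t}$. Define
\[
\Nc_{x,t}(\tau)\dfn\int f\,d\nu_s-\frac n2,\qquad\Ic(\tau)\dfn\frac n2-\tau\int(|\nabla f|^2+R)\,d\nu_s.
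\]
Since $\Box R=2|\Rc|^2$, Lemma \ref{lem:mp} gives
\begin{equation}\label{eq:ricci}
\int R\,d\nu_s+2\int_s^t\!\!\int|\Rc|^2\,d\nu_\sigma\,d\sigma\leq R(x,t).
\end{equation}
Following Huang and Peng \cite{HP}, we control $\nabla f$ by duality with a forward equation. The supersolution $G$ below is a form of the weighted scalar curvature in \cite{St}, and solutions of the heat equation serve as approximate soliton potentials in \cite{HJ}.

\begin{lemma}\label{lem:entropy}
The quantities $\Nc_{x,t}$ and $\Ic$ are finite, and
\begin{equation}\label{eq:nash}
\Ic\geq0,\qquad\Var_{\nu_s}f\leq3n,\qquad\Nc_{x,t}(\tau)=-\int_0^\tau\Ic(\tau')\,\frac{d\tau'}{\tau'}.
\end{equation}
If $\Ic(\tau)<\delta$, there is a smooth solution $h$ of $\Box h=0$ on $M\times[s,t]$ such that $S(\sigma)\dfn(t-\sigma)\Rc+\nabla\nabla h-g/2$ satisfies
\begin{gather}
|\nabla h|^2(x,t)+2\int_s^t\!\!\int|S|^2\,d\nu_\sigma\,d\sigma\leq\delta\tau,\label{eq:soliton}\\
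\int|\nabla h-(t-\sigma)\nabla f|^2\,d\nu_\sigma\leq\delta\tau\quad\text{for }s\leq\sigma<t.\label{eq:potential}
\end{gather}
\end{lemma}
\begin{proof}
Let $\varphi\in C_c^\infty(M)$ and $h(\sigma)=P_{s,\sigma}\varphi$. Since $\Box\Delta h=2\langle\Rc,\nabla\nabla h\rangle$, the function
\[
V=|\nabla h|^2-\Delta h-R-n-\sup|\nabla\varphi|^2-\sup|\Delta\varphi|
\]
satisfies $\Box V\leq-|\Rc+\nabla\nabla h|^2\leq-(R+\Delta h)^2/n$. Also $V\leq-(R+\Delta h)$ and $V(s)\leq0$. So $V\leq0$ by Lemma \ref{lem:mp}(a). Replacing $\varphi$ with $a\varphi$, we find that $R+a\Delta h\geq-C_\varphi(1+a^2)$ for all real $a$. Consequently $\Delta h\in L^1(\nu_\sigma)$, and
\[
G\dfn(t-\sigma)^2R+2(t-\sigma)\Delta h-|\nabla h|^2-\frac n2(t-\sigma)
\]
is bounded below. A computation gives $\Box G=2|S|^2$. By Lemma \ref{lem:mp}(b),
\begin{equation}\label{eq:dual}
|\nabla h|^2(x,t)+2\int_s^t\!\!\int|S|^2\,d\nu_\sigma\,d\sigma\leq-\int G\,d\nu_s,\qquad\int G\,d\nu_s\leq\int G\,d\nu_\sigma.
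\end{equation}

In particular, $\int(2\tau\langle\nabla\varphi,\nabla f\rangle-|\nabla\varphi|^2)\,d\nu_s\leq n\tau/2+n\tau^2$. This extends to compactly supported Lipschitz $\varphi$. Take $\varphi=\tau\zeta^2\min\{f-m,0\}$, with $0\leq\zeta\leq1$ a spatial cut-off. Since $f$ is bounded below, the integrand is at least $\tau^2\zeta^2|\nabla f|^2/2-C_m|\nabla\zeta|^2$ on $\{f<m\}$, and it vanishes almost everywhere else. Let $\zeta\to1$ with $\sup|\nabla\zeta|\to0$, and then let $m\to\infty$. We conclude that $\nabla f\in L^2(\nu_s)$, and that $\tau\nabla f$ is a limit in $L^2(\nu_s)$ of gradients of functions in $C_c^\infty(M)$. This holds for every $s<t$.

On a complete manifold, an integrable vector field with integrable divergence has total divergence zero. We may thus integrate by parts to obtain
\[
-\int G\,d\nu_\sigma=(t-\sigma)\Ic(t-\sigma)+\int|\nabla h-(t-\sigma)\nabla f|^2\,d\nu_\sigma.
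\]
At $\sigma=s$, the last integral can be made arbitrarily small. So \eqref{eq:dual} implies first that $\Ic\geq0$, and then \eqref{eq:soliton} and \eqref{eq:potential}. The integrability of $f$ and the bound on its variance follow from $\Ic\geq0$ and \eqref{eq:poincare}.

For the last identity in \eqref{eq:nash}, put $u=\Kc(x,t;\cdot,\cdot)$ and work on $M\times[s_1,s_2]$ with $s_2<t$. The measure $\Box\eta_A$ is bounded above by $CA^{-2}$, and $\iint u\,\Box\eta_A=\left[\int\eta_A\,d\nu_\sigma\right]_{s_1}^{s_2}\to0$. Hence $\iint u\,|\Box\eta_A|\to0$ as $A\to\infty$. The function $v=-u\log(u+\varepsilon)$ satisfies $|v|\leq C_\varepsilon u$ and
\[
\Box^*v=\frac{u+2\varepsilon}{(u+\varepsilon)^2}|\nabla u|^2+\frac{Ru^2}{u+\varepsilon},\qquad|\Box^*v|\leq(|\nabla f|^2+|R|)u.
\]
Integrate against $\eta_A$, and let $A\to\infty$ and then $\varepsilon\to0$. It follows that $-\int u\log u\,d\mu$ is locally absolutely continuous in $\tau$, with derivative $\int(|\nabla f|^2+R)\,d\nu$. That is, $\Nc_{x,t}'=-\Ic/\tau$.

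Finally, $u$ has mass one and dominates the Dirichlet kernel of a fixed small ball. After parabolic rescaling, that kernel converges to the Euclidean one as $\tau\to0$. So the distribution of $f$ under $\nu_s$ converges to its Euclidean counterpart, which has mean $n/2$. As the variances are bounded, $\Nc_{x,t}(\tau)\to0$.
\end{proof}

We will need to change the base point (compare \cite{Ba1}). With the notation of Lemma \ref{lem:functional}, the first inequality in \eqref{eq:harnack} and the nonnegativity of relative entropy give
\begin{equation}\label{eq:cross}
0\leq\int f_{y,t}\,d\nu_{x,t;s}-\frac n2-\Nc_{x,t}(\tau)\leq\frac{d^2}{4\tau}.
\end{equation}
The second gives $|\int f_{y,t}\,d(\nu-\nu')|^2\leq3n(e^{d^2/(2\tau)}-1)$. Combining these along a fine subdivision of a minimizing geodesic, we obtain
\begin{equation}\label{eq:lip}
|\Nc_{x,t}(\tau)-\Nc_{y,t}(\tau)|\leq Cd_t(x,y)/\sqrt\tau.
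\end{equation}
Here and below, $C$ depends only on $n$.

\subsection{From the final metric to the curvature}
\begin{lemma}\label{lem:small}
For each $\delta>0$, there is $\epsilon=\epsilon(n,\delta)\in(0,1/2)$ such that \eqref{eq:final} implies $\Nc_{x_0,0}(\epsilon)\geq-\delta$.
\end{lemma}
\begin{proof}
Write $f=f_{x_0,0}$ and $\Nc=\Nc_{x_0,0}$. For convex $\Psi\geq0$, Jensen's inequality and \eqref{eq:mass} give
\begin{equation}\label{eq:jensen}
\int_M\Psi\Big(\int f\,d\nu_{x,0;-\tau}\Big)\,d\mu_{g(0)}(x)\leq e^{n\tau}\int_M\Psi(f)\,d\mu_{g(-\tau)}.
\end{equation}
Take $\Psi(z)=e^{-z}$ and $\tau=1$. On $B_{g(0)}(x_0,1)$, the inner integral is at most $\Nc(1)+C$, by \eqref{eq:cross} and \eqref{eq:lip}. Hence \eqref{eq:final} implies $\Nc(1)\geq-C$.

Suppose that the lemma fails along a sequence of flows with $\epsilon\to0$. By \eqref{eq:nash}, there is $\tau\in[2\epsilon,\sqrt\epsilon]$ with $\Ic(\tau)=o(1)$. Let $h$ be given by Lemma \ref{lem:entropy}. By \eqref{eq:ricci}, we have $\int_{-\tau}^0\int\sigma^2|\Rc|^2\,d\nu_\sigma\,d\sigma\leq C\tau^2$. So \eqref{eq:soliton} provides a time $\sigma\in[-\tau,-\tau/2]$ at which $\nabla\nabla h-g/2$ is small in $L^2(\nu_\sigma)$. Divide $g$, $t$, and $h$ by $|\sigma|$, and write $\nu=\nu_{-1}$. Using \eqref{eq:potential}, we then have
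\[
\int\left(|\nabla\nabla h-g/2|^2+|\nabla h-\nabla f|^2\right)d\nu\to0,\qquad\int|\nabla f|^2\,d\nu\leq C.
\]
Since $\Nc$ is nonincreasing, we may assume that the rescaled entropies $\Nc(1)$ converge to some $W\in[-C,-\delta]$.

We next identify the limiting distribution of $Z\dfn f-\Nc(1)$, which has mean $n/2$ and bounded variance. We have $\int\langle\nabla h,\nabla f\rangle\,d\nu=\int\Delta h\,d\nu\to n/2$, so the mean of $|\nabla h|^2-Z$ tends to zero. Its gradient,
\[
2(\nabla\nabla h-g/2)(\nabla h)+\nabla h-\nabla f,
\]
tends to zero in $L^1(\nu)$. By \eqref{eq:poincare}, $|\nabla h|^2-Z$, and hence $\langle\nabla h,\nabla f\rangle-Z$, tends to zero in $L^1(\nu)$. For $\xi\in\RR$, integration by parts gives
\[
\int e^{i\xi Z}\Delta h\,d\nu=(1-i\xi)\int e^{i\xi Z}\langle\nabla h,\nabla f\rangle\,d\nu.
\]
The characteristic function $\hat\pi$ of any limiting distribution therefore solves $(1-i\xi)\hat\pi'=\frac{in}{2}\hat\pi$, and so equals $(1-i\xi)^{-n/2}$. Thus $Z$ converges in distribution to the measure $z^{n/2-1}e^{-z}\,dz/\Gamma(n/2)$ on $(0,\infty)$.

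Now use \eqref{eq:jensen} with $\Psi(f)=(A-Z)_+$, where $A$ is large and fixed. After the rescaling, the factor $e^{n\tau}$ becomes $1+o(1)$. For the right-hand side, we have
\[
(4\pi)^{-n/2}\int(A-Z)_+\,d\mu_{g(-1)}=e^{\Nc(1)}\int(A-Z)_+e^Z\,d\nu\longrightarrow\frac{e^WA^{n/2+1}}{\Gamma(n/2+2)}.
\]
By \eqref{eq:cross} and $\Nc_{x,0}\leq0$, the integrand on the left-hand side is at least $(A+\Nc(1)-n/2-d_0(x,x_0)^2/4)_+$. By \eqref{eq:final}, the lower limit of $(4\pi)^{-n/2}$ times that side is at least
\[
(4\pi)^{-n/2}\int_{\RR^n}\Big(A+W-\frac n2-\frac{|x|^2}{4}\Big)_+dx=\frac{(A+W-n/2)^{n/2+1}}{\Gamma(n/2+2)}.
\]
Letting $A\to\infty$, we obtain $e^W\geq1$, which contradicts $W\leq-\delta$.
\end{proof}

\begin{lemma}\label{lem:improve}
There is $\delta=\delta(n)>0$ with the following property. If $t-2r^2\geq-1$, $\Nc_{x,t}(2r^2)\geq-2\delta$, and $|\Rm|\leq r^{-2}$ on $P(x,t,r)$, then $|\Rm|(x,t)\leq r^{-2}/4$.
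\end{lemma}
\begin{proof}
By \eqref{eq:nash}, $\Ic(\tau)<3\delta$ for some $\tau\in[r^2,2r^2]$. Take $h$ and $S$ from Lemma \ref{lem:entropy}, and rescale so that $r=1$. The tensors $\nabla\nabla h$ and $(t-\sigma)\Rc-g/2$ solve the Lichnerowicz heat equation, and hence so does $S$. By Shi's local estimates \cite{Sh}, the derivatives of $\Rm$ are bounded on $P(x,t,1/2)$. There, for $m=0,1,2$,
\[
\Box|\nabla^{(m)}S|^2\leq-2|\nabla^{(m+1)}S|^2+C\sum_{l\leq m}|\nabla^{(l)}S|^2.
\]
Let $\zeta_m=\chi(d_\sigma(x,\cdot)/c_m)\chi((t-\sigma)/c_m^2)$, with $c_m=4^{-m}c$ and $c=c(n)$ small. These functions are supported in $P(x,t,1/2)$, each equals $1$ on the support of the next, and $|\nabla\zeta_m|\leq C$ and $\Box\zeta_m\leq C$. Integrating $\Box(\zeta_m^2|\nabla^{(m)}S|^2)$ against $d\nu_\sigma\,d\sigma$, we find
\[
|\nabla^{(m)}S|^2(x,t)+\iint\zeta_m^2|\nabla^{(m+1)}S|^2\,d\nu_\sigma\,d\sigma\leq C\sum_{l\leq m}\iint_{\operatorname{supp}\zeta_m}|\nabla^{(l)}S|^2\,d\nu_\sigma\,d\sigma.
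\]
By induction and \eqref{eq:soliton}, $|\nabla h|+|S|+|\nabla\nabla S|\leq C\sqrt\delta$ at $(x,t)$.

At time $t$, we have $\nabla\nabla h=S+g/2$. Up to the sign convention for $\Rm$, the Ricci identity reads $\nabla_iS_{jk}-\nabla_jS_{ik}=R_{ijkl}\nabla_lh$. Differentiating it gives
\[
\nabla_p\nabla_iS_{jk}-\nabla_p\nabla_jS_{ik}=\nabla_pR_{ijkl}\nabla_lh+R_{ijkl}S_{pl}+\tfrac12R_{ijkp}.
\]
Thus $|\Rm|(x,t)\leq C\sqrt\delta$, which is at most $1/4$ for small $\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pseudo}}
Take $\delta$ from Lemma \ref{lem:improve}, and let $\tau_0$ be the corresponding constant from Lemma \ref{lem:small}. Write $\Nc^*(x,t)=\Nc_{x,t}(t+\tau_0)$. If $\epsilon\leq\tau_0$, then $\Nc^*(x_0,0)\geq-\delta$.

Suppose that $|\Rm|\leq r^{-2}$ on $P(x,t,r)$, where $t-r^2\geq-\tau_0/2$. We claim that
\begin{equation}\label{eq:move}
\Nc^*(y,t')\geq\Nc^*(x,t)-Cr/\sqrt{\tau_0}\quad\text{for }(y,t')\in\overline{P(x,t,r)}.
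\end{equation}
By Perelman's estimate, $e^{C(\sigma-t)/r^2}(r^2+(d_\sigma(x,\cdot)-r)_+^2)$ is a supersolution for $\sigma\in[t-r^2,t]$. Comparison with Dirichlet problems and the bound $d_{t'}(x,y)\leq Cr$ then give $\int d_{t'}(y,z)^2\,d\nu_{x,t;t'}(z)\leq Cr^2$. By the nonnegativity of relative entropy, the semigroup property, \eqref{eq:cross}, and \eqref{eq:lip},
\begin{align*}
\Nc^*(x,t)+\frac n2&\leq\int f_{y,t'}\,d\nu_{x,t;-\tau_0}=\iint f_{y,t'}\,d\nu_{z,t';-\tau_0}\,d\nu_{x,t;t'}(z)\\
&\leq\Nc^*(y,t')+\frac n2+C\int\Big(\frac{d_{t'}(y,z)}{\sqrt{\tau_0}}+\frac{d_{t'}(y,z)^2}{\tau_0}\Big)\,d\nu_{x,t;t'}(z).
\end{align*}
This proves \eqref{eq:move}.

Let $r(x,t)$ be the largest $r\leq1$ for which $|\Rm|\leq r^{-2}$ on $P(x,t,r)$. Suppose that $r_0\dfn r(x_0,0)<\epsilon$, where $\epsilon$ is small in terms of $\delta$ and $\tau_0$. Starting from $t_0=0$, we construct points $(x_i,t_i)$ with $r_i\dfn r(x_i,t_i)\leq2^{-i}r_0$. By the maximality of $r_i$, there is a point
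\[
(x_{i+1},t_{i+1})\in\overline{P(x_i,t_i,r_i)}\quad\text{with}\quad|\Rm|(x_{i+1},t_{i+1})=r_i^{-2}.
\]
In particular, $r_{i+1}\leq r_i$ and $t_{i+1}\geq-2\epsilon^2$. Summing \eqref{eq:move}, we get $\Nc^*(x_{i+1},t_{i+1})\geq-\delta-C\epsilon/\sqrt{\tau_0}\geq-2\delta$. As the entropy is nonincreasing in $\tau$, Lemma \ref{lem:improve} applies at this point with $r=r_{i+1}$. It gives $r_{i+1}\leq r_i/2$, which continues the induction.

For large $i$, Perelman's second estimate applies to $x_0$ and $x_i$ on $[t_{i+1},t_i]$, with radius $c(n)r_i$. Hence $d_{t_{i+1}}(x_0,x_{i+1})\leq d_{t_i}(x_0,x_i)+Cr_i$. The points $(x_i,t_i)$ thus remain in a compact set, although $|\Rm|(x_i,t_i)\to\infty$. This contradiction shows that $r(x_0,0)\geq\epsilon$.\qed

\subsection{Proof of Theorem \ref{thm:strong}}
We lift both flows to the given cover. After a translation in time and a fixed large parabolic rescaling, volume comparison shows that \eqref{eq:final} holds at every point of the final slice. By Theorem \ref{thm:pseudo}, both flows have bounded curvature on an interval ending at $\Omega$. By Kotschwar's theorem, they agree there.

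For the second assertion, let $[t_*,\Omega]$ be the largest interval on which they agree, and suppose that $t_*>0$. The metric $g(t_*)=\gt(t_*)$ has bounded curvature and is uniformly equivalent to $g(\Omega)$. Its unit balls therefore have volume bounded below, and so its injectivity radius is bounded below \cite{CGT}. The first assertion, applied on $[0,t_*]$, now contradicts the choice of $t_*$.\qed

\end{document}
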